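\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Variation Embedding via Minkowski]{The Variation Embedding Theorem via Minkowski's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz and Victoir showed that paths in the fractional Sobolev space $W^{\delta,p}$, $\delta p>1$, have finite $1/\delta$-variation, with an explicit control. We give a short proof from first principles. The Garsia--Rodemich--Rumsey lemma is replaced by two applications of the triangle inequality in $L^{p}$, and there is no chaining, differentiation of means or approximation by smooth paths. The argument applies directly to measurable paths in a metric space. As an illustration we recover Kolmogorov's criterion in H\"older and variation form.
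\end{abstract}

\maketitle

\section{Sobolev Paths and Controls}

Let $(E,d)$ be a metric space and let $h:[0,1]\rightarrow E$ be a measurable path with separable range.\footnote{Separability makes $(u,v)\mapsto d(h_u,h_v)$ jointly measurable. It is automatic if $h$ is real valued or continuous.} We abbreviate $h_{s,t}=d(h_s,h_t)$. Given $\delta\in(0,1)$, $p\in[1,\infty)$ and $0\leq s\leq t\leq 1$, put
\begin{equation*}
F_{s,t}=|h|_{W^{\delta,p};[s,t]}^{p}=\iint_{[s,t]^{2}}\frac{h_{u,v}^{p}}{|v-u|^{1+\delta p}}\,du\,dv .
\end{equation*}
The interval is omitted from the notation when it is $[0,1]$. For $E=\mathbb{R}$, the space $W^{\delta,p}$ is normed by $|h|_{L^{p}}+|h|_{W^{\delta,p}}$. The H\"older and variation seminorms are
\begin{equation*}
|h|_{\alpha\text{-H\"ol}}=\sup_{s<t}\frac{h_{s,t}}{(t-s)^{\alpha}},\qquad
|h|_{q\text{-var};[s,t]}=\sup_{s=t_0<\dots<t_n=t}\Big(\sum_{i}h_{t_i,t_{i+1}}^{q}\Big)^{1/q}.
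\end{equation*}
Adding the supremum norm gives the norms of the spaces $C^{\alpha\text{-H\"ol}}$ and $C^{q\text{-var}}$ of real continuous paths. A \emph{control} is a continuous function $\omega\geq 0$ on $\{0\leq s\leq t\leq 1\}$ such that $\omega(s,t)+\omega(t,u)\leq\omega(s,u)$ whenever $s\leq t\leq u$.

\section{The Embedding into $q$-Variation}

The following is \cite[Theorem 2]{FV06}, including its extension to metric spaces \cite[Remark 3]{FV06}.

\begin{theorem}\label{main}
Let $0<\delta<1$ and $\alpha=\delta-1/p>0$, and put $q=1/\delta$. Suppose that $|h|_{W^{\delta,p}}<\infty$, and that $E$ is complete or $h$ is continuous. Then $h$ agrees almost everywhere with a continuous path, again denoted by $h$, the function
\begin{equation*}
\omega(s,t)=|h|_{W^{\delta,p};[s,t]}^{q}\,(t-s)^{\alpha q}
\end{equation*}
is a control, and there is $C=C(\delta,p)$ such that
\begin{equation}\label{claim}
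h_{s,t}\leq|h|_{q\text{-var};[s,t]}\leq C\,\omega(s,t)^{1/q},\qquad 0\leq s\leq t\leq 1.
\end{equation}
In particular, $W^{\delta,p}$ embeds continuously into $C^{\alpha\text{-H\"ol}}$ and into $C^{q\text{-var}}$.
\end{theorem}

\begin{proof}
Write $\theta=1/(\delta p)$. The hypothesis $\alpha>0$ says that $\theta<1$. By Tonelli's theorem the set
\begin{equation*}
G=\Big\{s\in[0,1]:\int_{0}^{1}\frac{h_{s,v}^{p}}{|v-s|^{1+\delta p}}\,dv<\infty\Big\}
\end{equation*}
has full measure. Fix $s<t$ in $G$. The numbers
\begin{equation*}
A=\Big(\int_{s}^{t}\frac{h_{s,v}^{p}}{(v-s)^{\delta p}}\,dv\Big)^{1/p},\qquad
B=\Big(\int_{s}^{t}\frac{h_{v,t}^{p}}{(t-v)^{\delta p}}\,dv\Big)^{1/p}
\end{equation*}
are then finite.

Step 1: Take $L^{p}$-norms in
\begin{equation*}
h_{s,v}\leq h_{s,u}+h_{u,v}
\end{equation*}
with respect to the measure $(v-s)^{-1-\delta p}\,du\,dv$ on the triangle $s<u<v<t$. For the three terms we use, in order,
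\begin{equation*}
\int_{s}^{v}du=v-s,\qquad
\int_{u}^{t}\frac{dv}{(v-s)^{1+\delta p}}\leq\frac{\theta}{(u-s)^{\delta p}},\qquad
v-s\geq v-u .
\end{equation*}
Minkowski's inequality gives
\begin{equation}\label{absorb}
A\leq\theta^{1/p}A+F_{s,t}^{1/p}.
\end{equation}
Since $A$ is finite, $A\leq F_{s,t}^{1/p}/(1-\theta^{1/p})$. Reversing time on $[s,t]$ gives the same bound for $B$.

Step 2: Take norms in $L^{p}([s,t],dv)$ in $h_{s,t}\leq h_{s,v}+h_{v,t}$. As $v-s$ and $t-v$ are at most $t-s$, we get $(t-s)^{1/p}h_{s,t}\leq(t-s)^{\delta}(A+B)$. Hence, with $C=2/(1-\theta^{1/p})$,
\begin{equation}\label{increment}
h_{s,t}\leq C\,F_{s,t}^{1/p}(t-s)^{\alpha}=C\,\omega(s,t)^{1/q}.
\end{equation}
Thus $h$ is H\"older continuous on the dense set $G$, and we replace it by the continuous extension of $h|_{G}$. (If $h$ was continuous, nothing changes.) This does not affect $F$, which is continuous in $(s,t)$ by dominated convergence. So $\omega$ is continuous and \eqref{increment} holds for all $s\leq t$.

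Step 3: We have $\omega(s,t)=F_{s,t}^{\theta}(t-s)^{1-\theta}$. For $s\leq t\leq u$, H\"older's inequality and $F_{s,t}+F_{t,u}\leq F_{s,u}$ yield
\begin{equation*}
\omega(s,t)+\omega(t,u)\leq(F_{s,t}+F_{t,u})^{\theta}(u-s)^{1-\theta}\leq\omega(s,u).
\end{equation*}
So $\omega$ is a control, and summing the $q$-th power of \eqref{increment} over a partition proves \eqref{claim}. Both $|h|_{\alpha\text{-H\"ol}}$ and $|h|_{q\text{-var}}$ are therefore at most $C|h|_{W^{\delta,p}}$. For real $h$ it follows also that $\sup|h|\leq|h|_{L^{p}}+C|h|_{W^{\delta,p}}$, which completes the proof of the embeddings.
\end{proof}

\begin{remark}
Step 3 is the argument of Friz and Victoir. The difficulty of the theorem lies in \eqref{increment}, for which they invoke the Garsia--Rodemich--Rumsey lemma \cite{GRR}. That lemma is proved by a recursive selection of times converging to each endpoint. Other treatments use Campanato's characterization of H\"older spaces, see \cite[Theorem 8.2]{DPV} and, for metric targets, \cite{FS}. See also \cite[Corollary 26]{Si} and \cite{LPT}.

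The shortest earlier routes known to us telescope the means of $h$ over dyadically shrinking intervals, or use the continuous version of this telescoping,
\begin{equation*}
h_{0}=\frac{1}{r}\int_{0}^{r}h_{v}\,dv-\int_{0}^{r}\frac{1}{v^{2}}\int_{0}^{v}(h_{v}-h_{u})\,du\,dv,
\end{equation*}
which is familiar from trace theory \cite{DB}. In either form one has to estimate the change of the mean at each scale, sum over the scales, and identify the limit of the means with a value of $h$. Here the single inequality \eqref{absorb} takes the place of all three tasks.
\end{remark}

\begin{remark}
The bound on $A$ is a case of the classical fractional Hardy inequality; see \cite{HKP,KMP} for elementary treatments. Proving such inequalities by absorption is also a known idea. It is used by Dyda \cite{Dy} and by Dyda and V\"ah\"akangas \cite{DV}, who work with a decomposition into scales and assume that the left-hand side is finite. The idea of deducing H\"older continuity from Hardy's inequality at a point appears in the work of Brasco, Prinari and Sk \cite{BPS}, which is the closest to ours. They quote Hardy's inequality on $\mathbb{R}^{N}\setminus\{0\}$ and pass through the capacity of a point and a Poincar\'e inequality on punctured balls.

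The present proof rests on two observations. The finiteness needed for absorption holds at almost every base point, by the very definition of $W^{\delta,p}$. On a triangle, the absorption itself is one use of Minkowski's inequality, and it is already localized to $[s,t]$. We have not found this argument in the literature.
\end{remark}

\begin{remark}
The companion result for $\delta=1$, \cite[Theorem 1]{FV06}, needs only Step 3. For real $h\in W^{1,p}$, $p>1$, set $F_{s,t}=\int_{s}^{t}|\dot{h}|^{p}$. Then \eqref{increment} holds with $C=q=1$ by H\"older's inequality.
\end{remark}

\section{Sample Paths}

The proof did not assume continuity, and it changed $h$ only outside the explicit set $G$. This gives the following well-known form of Kolmogorov's criterion (compare \cite[Appendix A]{FV10}).

\begin{corollary}
Let $X$ be a jointly measurable process on $[0,1]$, defined on a complete probability space and with values in a complete separable metric space. Suppose that $\mathbb{E}\,d(X_s,X_t)^{p}\leq K^{p}|t-s|^{Hp}$ for all $s,t$, and let $1/p<\delta<H\leq 1$. Then $X$ has a continuous modification $\tilde{X}$ and, with $\alpha$, $q$, $C$ as in Theorem \ref{main},
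\begin{equation*}
\mathbb{E}\max\big(|\tilde{X}|_{\alpha\text{-H\"ol}},\,|\tilde{X}|_{q\text{-var}}\big)^{p}\leq\frac{2\,C^{p}K^{p}}{(H-\delta)p}.
\end{equation*}
\end{corollary}

\begin{proof}
For every $s\in[0,1]$,
\begin{equation*}
\mathbb{E}\int_{0}^{1}\frac{d(X_s,X_v)^{p}}{|v-s|^{1+\delta p}}\,dv\leq\frac{2K^{p}}{(H-\delta)p}.
\end{equation*}
Integrating in $s$ bounds $\mathbb{E}|X|_{W^{\delta,p}}^{p}$ by the same constant, so Theorem \ref{main} applies to almost every path and produces $\tilde{X}$. The display also shows that each fixed $s$ belongs to $G$ almost surely, whence $\tilde{X}_s=X_s$ almost surely.
\end{proof}

\section{Appendix}

Theorem \ref{main} makes no claim about the size of $C$, but nothing is lost in this respect by avoiding the Garsia--Rodemich--Rumsey lemma. Let $0<\varepsilon<1$ and carry out Step 1 on the part of the triangle where $u-s<\varepsilon(v-s)$. The first integral there is multiplied by $\varepsilon$, and the bound for the second by $\varepsilon^{\delta p}$. Using $\theta<1$, we obtain in place of \eqref{absorb}
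\begin{equation*}
\varepsilon^{1/p}A\leq\varepsilon^{\delta}A+F_{s,t}^{1/p}.
\end{equation*}
For $\varepsilon=e^{-1/\delta}$ we have
\begin{equation*}
\varepsilon^{1/p}-\varepsilon^{\delta}=e^{-\theta}-e^{-1}\geq\frac{1-\theta}{e}=\frac{\alpha}{e\delta}.
\end{equation*}
Hence Theorem \ref{main} holds with $C=2e\,\delta/\alpha$. For all admissible $\delta$ and $p$ this is smaller than the constant $8\cdot 4^{1/p}(\delta+1/p)/\alpha$ that comes from \cite{GRR}. It is not claimed to be optimal; for the sharp order of the H\"older constant on $\mathbb{R}^N$ as $\alpha\rightarrow 0$, see \cite{BPS}.

\end{document}
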